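# Finite length of perverse $\mathbb F_p$-sheaves in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be a prime. We extend the finiteness theorem for Cartier crystals, in its étale form, to schemes of mixed characteristic. Let $X$ be an excellent scheme with a dimension function which is $F$-finite modulo $p$, or of finite type over an excellent local ring. We prove that the middle perverse t-structure restricts to constructible complexes of $\mathbb F_p$-sheaves on $X$, that its heart has finite length, and that the simple objects are the intersection complexes.

We deduce a finiteness theorem for open direct images in which $p$ need not be invertible. We also deduce that perverse sheaves with arbitrary finite coefficients have finite length on every scheme of finite type over $\mathbb Z$.

The proof bounds perverse subobjects by compactly supported direct images along curves, and combines this bound with an algebraization argument.

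## 1 Introduction

Étale sheaves with $\mathbb F_p$-coefficients lose many good properties when $p$ is not invertible. Open direct images destroy constructibility, and constructible complexes are no longer self-dual. In characteristic $p$, the Frobenius endomorphism makes up for part of this loss.

The main instance is the theory of Cartier modules. Blickle and Böckle [BB11] proved that coherent Cartier modules on an $F$-finite noetherian scheme have finite length up to nilpotence. Under the Riemann–Hilbert correspondence [EK04, BL19, Bau23], this says that constructible perverse $\mathbb F_p$-sheaves have finite length, a theorem of Gabber [Gab04, Theorem 10.4, Corollary 12.4]. Mattis and Weiß [MW26] organize the operations on Cartier modules into a coherent functor formalism. Baudin and Rülling [BR26] describe Cartier crystals by sheaves on Kato's relatively perfect site. All of this takes place over $\mathbb F_p$.

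A scheme over $\mathbb Z_p$ therefore carries two finite theories of perverse $\mathbb F_p$-sheaves: that of [BBD82] on the generic fibre, and that of Cartier crystals on the special fibre. To our knowledge, it was not known whether they glue to a theory of finite length. The gluing is governed by $p$-adic nearby cycles, which are not constructible, and the total space has no Frobenius. The perverse sheaves used in mixed characteristic in [Bha20, BMP+24, Pen26] live on the generic fibre. We show that the two theories do glue.

### Perverse sheaves without inverting $p$

We call an excellent scheme $X$ of finite dimension *admissible* if it has a dimension function and one of the following holds:

- $X\otimes\mathbb F_p$ is $F$-finite;
- $X$ is of finite type over an excellent local ring.

Examples are schemes of finite type over $\mathbb Z$, over $\mathbb Z_p\langle t_1,\dots,t_n\rangle$, or over any complete noetherian local ring. Gabber [Gab04] defined a perverse t-structure on all complexes of étale sheaves on $X$, with no finiteness condition. Our main result is the following.

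**Theorem A** (Theorem 5.9). *Let $X$ be admissible.*

1. *The perverse truncation functors preserve $D^b_c(X,\mathbb F_p)$.*
2. *Every constructible perverse $\mathbb F_p$-sheaf has finite length, and all its perverse subquotients are constructible. Morphism groups between such sheaves are finite.*
3. *The simple constructible perverse sheaves are the intersection complexes $\mathrm{IC}(Z,L)$ with $L$ irreducible. In particular, intermediate extensions preserve constructibility.*

**Remark.** Statements (1) and (2) hold for any finite coefficient ring if $X$ is of finite type over $\mathbb Z$ or over an excellent local ring; see Corollary 6.5.

Theorem A controls open direct images in low degrees. Write $\operatorname{depth}_yK$ for the least degree in which the local cohomology of $K$ at a geometric point over $y$ is nonzero.

**Theorem B** (Theorem 6.1). *Let $X$ be admissible, $j\colon U\to X$ an open immersion, and $K\in D^b_c(U,\mathbb F_p)$. Let $n$ be an integer such that*
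$$\operatorname{depth}_yK+\dim\mathcal O_{\overline{\{y\}},x}>n$$
*for all $y\in U$ and all $x\in\overline{\{y\}}\setminus U$ of residue characteristic $p$. Then $R^ij_*K$ is constructible for $i\le n$.*

*In particular, let $X$ be integral and $U$ regular, and suppose that the points of characteristic $p$ outside $U$ have codimension at least $c$. Then $R^ij_*L$ is constructible for every lisse $L$ and all $i<c$.*

**Remark.** This is an étale counterpart of Grothendieck's finiteness theorem for coherent local cohomology [SGA2, VIII]. The bound $i<c$ cannot be improved (Remark 6.3). Without a boundary point of characteristic $p$, the statement is Gabber's finiteness theorem, which we use. For non-invertible coefficients, the closest earlier result we know is Gabber's theorem on $R^1j_*$ for normal schemes and boundaries of codimension at least two [ILO14, XXI].

We also obtain a uniform form of the vanishing of local cohomology on the absolute integral closure.

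**Proposition C** (Corollary 6.4). *Let $X$ be integral and admissible. There is a single finite surjection $\pi\colon Y\to X$ such that $H^i_x(\mathbb F_p)\to H^i_x(\pi_*\mathbb F_p)$ vanishes for all non-generic $x\in X$ and all $i\le\dim\mathcal O_{X,x}$.*

### A short overview of the proof

It suffices to show that intersection complexes are constructible. For this we bound the number of points at which a perverse sheaf has a subobject.

Let $f\colon\mathbb A^1_X\to X$ be the projection. Subobjects of $M$ located at closed points of the fibres inject into $f_!M$, which is constructible for all torsion coefficients. Using coordinate projections as in Deligne's finiteness theorem [Del77], we deduce that finite length passes from a base to schemes of finite type over it.

We then use induction on the dimension. Generically along a closed subset, a finite cover of our scheme is finite over the completion of a relative curve with smaller base. For complete local rings this is Gabber's partial algebraization [ILO14, IV–V]. We adapt his argument to the completion along a subscheme.

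Both steps need exactness properties of the t-structure. Their source is Bhatt's theorem that absolute integral closures are Cohen–Macaulay [Bha20], together with the tilting theorem of Česnavičius and Scholze [ČS24]. In characteristic $p$, exactness results of this kind appear in [Cas22, BBLSZ23]. We prove the versions we need, and claim no priority for them.

### Why do the known proofs not apply?

When $p$ is invertible, one uses the constructibility of $j_*$. In characteristic $p$, duality turns ascending chains of perverse sheaves into descending chains of coherent Cartier modules, and these stabilize up to nilpotence because of the Frobenius. Neither argument is available here. Our bound uses $f_!$ and $f^*$. In characteristic $p$, these correspond to the operations $f_*$ and $f^!$ on Cartier modules from which the formalism of [MW26] is built.

### Why do we restrict to admissible schemes?

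We expect Theorem A to hold for every excellent scheme with a dimension function, but we do not prove this. For such a scheme we obtain it only on each local ring. To spread out, we need coordinates along a closed subscheme, and we construct these from a finite $p$-basis.

### Linear outline

**Section 2: Recollection on perverse sheaves.** We review the t-structure and reduce Theorem A to the constructibility of intersection complexes.

**Section 3: Exactness properties.** We study restriction to divisors, the affine line, and regular base change.

**Section 4: Finite length over a base.** We show that finite length passes to schemes of finite type.

**Section 5: Finite length on admissible schemes.** We carry out the algebraization and prove Theorem A.

**Section 6: Applications.** We prove Theorem B and Proposition C, and treat general finite coefficients.

### Notation

All schemes are noetherian, excellent and of finite dimension, apart from absolute integral closures and the rings built from them. All functors are derived, and colimits are taken in derived $\infty$-categories. We often write $R$ for $\operatorname{Spec}R$.

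| Notation | Definition |
|---|---|
| $D^+(X)$, $D^b_c(X)$ | bounded below, resp. bounded constructible, complexes of étale $\mathbb F_p$-sheaves |
| $K_x$ | the stalk at a geometric point over $x$ |
| $R\Gamma_x(K)$, $H^i_x(K)$ | cohomology of the strict henselization at $x$ with supports in the closed point |
| $S^+$ | an absolute integral closure of a domain $S$ |
| $A(t)$ | the localization of $A[t]$ at the polynomials whose coefficients generate $A$ |

## 2 Recollection on perverse sheaves

In Section 2.1 we recall Gabber's t-structure and the results about it that we use. In Section 2.2 we discuss intersection complexes and isolate the property that implies Theorem A.

### 2.1 The perverse t-structure

**Setting 2.1.** Let $X$ have a dimension function $\delta$, so that $\delta$ drops by one along immediate specializations. If $X$ is integral, then $x\mapsto-\dim\mathcal O_{X,x}$ is such a function, and any other differs from it by a constant. For $Y\to X$ of finite type and $y\mapsto x$, we put $\delta(y)=\delta(x)+\operatorname{trdeg}k(y)/k(x)$.

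**Definition 2.2.** A complex $K\in D^+(X)$ lies in ${}^pD^{\le0}$ if $H^i(K_x)=0$ for all $x$ and all $i>-\delta(x)$. It lies in ${}^pD^{\ge0}$ if $H^i_x(K)=0$ for all $x$ and all $i<-\delta(x)$. By [Gab04] this is a t-structure. The objects of its heart are the *perverse sheaves*.

For $K\in{}^pD^{\ge0}$ we put
$$S_x(K)=H_x^{-\delta(x)}(K),\qquad \mu(K)=\sum_{x\in X}\dim_{\mathbb F_p}S_x(K).$$
The functor $S_x$ is left exact on perverse sheaves, and $S_x(K)=S_x({}^pH^0K)$. All $S_x(K)$ vanish if and only if $K\in{}^pD^{\ge1}$.

**Lemma 2.3.**

(a) *Localization, strict henselization and finite pushforward are t-exact. The t-structure is glued from those on an open subset and its complement.*

(b) *If $H^i_x(K)=0$ for all $x$ and all $i<m$, then $K\in D^{\ge m}$.*

(c) *Every $K\in D^+(X)$ is a filtered colimit of uniformly bounded below constructible complexes. Perverse truncations commute with such colimits.*

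(d) *Constructibility of a bounded complex can be checked after a surjective pullback, after a finite pushforward, or on a dense open subset of each $\overline{\{x\}}$.*

*Proof.* Part (a) follows from the definition. For (b), take a nonzero local section of the lowest cohomology sheaf. It gives a nonzero class at a generic point of its support.

Every sheaf is the union of its constructible subsheaves, and both halves of the t-structure are closed under the colimits in question. This gives (c).

For (d), recall that the constructible sheaves are the noetherian objects. This gives the first criterion. The second follows from the surjection $\pi^*\pi_*\mathcal F\to\mathcal F$ for finite $\pi$, and the third from noetherian induction. ∎

**Theorem 2.4** (Gabber). *Suppose that $p$ is invertible on $X$. Then open direct images, $i^!$ for closed immersions $i$, and the perverse truncations preserve $D^b_c$. For an affine open immersion $j$, the functor $j_!$ is t-exact on $D^b_c$.*

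These are consequences of the finiteness, affine Lefschetz and duality theorems [ILO14, XIII, XV, XVII]; see also [Gab04].

**Theorem 2.5** ([ČS24, Theorem 1.1.1]). *Let $L$ be lisse. If $\mathcal O_{X,x}$ is a complete intersection, then $H^i_x(L)=0$ for $i<\dim\mathcal O_{X,x}$. If $\mathcal O_{X,x}$ is regular and not a field, this holds for $i\le\dim\mathcal O_{X,x}$.*

For $x\in X$, let $\pi_x\colon\overline{\{x\}}^{\,+}\to X$ be the absolute integral closure of $\overline{\{x\}}$. The local rings of the source are strictly henselian domains with algebraically closed fraction field. Hence $\pi_{x*}\mathbb F_p$ is the derived direct image of $\mathbb F_p$ from a geometric point over $x$. In particular, $R\Gamma_z(\pi_{x*}\mathbb F_p)=0$ for $z\ne x$.

**Lemma 2.6.** *Let $\Phi\colon D^+(X)\to D^+(\mathbb F_p)$ be an exact functor which preserves $D^{\ge0}$ and direct sums of objects of $D^{\ge0}$. If $\Phi(\pi_{x*}\mathbb F_p[\delta(x)])\in D^{\ge0}$ for all $x$, then $\Phi({}^pD^{\ge0})\subseteq D^{\ge0}$.*

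*Proof.* Filter $K\in{}^pD^{\ge0}$ by supports in closed subsets on which $\delta\le n$. This coniveau filtration is finite. Its graded pieces are $\bigoplus_{\delta(x)=n}x_*R\Gamma_x(K)$, where $R\Gamma_x(K)\in D^{\ge-n}$ is a complex of discrete Galois modules.

Represent $R\Gamma_x(K)$ by a complex in degrees $\ge-n$ of modules coinduced from the trivial group. Its direct image is a complex in degrees $\ge-n$ whose terms are direct sums of copies of $\pi_{x*}\mathbb F_p$. The part in positive degrees is sent into $D^{\ge0}$ by $\Phi$. The finitely many remaining terms are covered by the hypothesis. ∎

### 2.2 Intersection complexes

**Definition 2.7.** Let $Z\subseteq X$ be an integral closed subscheme with generic point $\eta$, and let $L$ be a finite $\mathbb F_p$-representation of the Galois group of $k(\eta)$. Extend $L$ to a lisse sheaf on a regular dense open $j\colon U\to Z$. We put $\mathrm{IC}(Z,L)=j_{!*}(L[\delta(\eta)])$ and $\mathrm{IC}_Z=\mathrm{IC}(Z,\mathbb F_p)$.

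By Theorem 2.5 and [BBD82, 1.4.24], this is the unique complex $K$ on $Z$ which equals $L[\delta(\eta)]$ on a dense open subset and satisfies
$$H^i(K_z)=0\ \text{ for } i\ge-\delta(z),\qquad H^i_z(K)=0\ \text{ for } i\le-\delta(z)\tag{2.1}$$
at every $z\ne\eta$. In particular, it does not depend on $U$.

**Lemma 2.8.**

(a) *If $L$ is irreducible, then $\mathrm{IC}(Z,L)$ is simple among all perverse sheaves.*

(b) *If $\pi\colon Y\to Z$ is a finite surjection of integral schemes, then $\pi_*\mathrm{IC}_Y=\mathrm{IC}(Z,\pi_*\mathbb F_p)$.*

*Proof.* Let $N$ be a subobject of $\mathrm{IC}(Z,L)$. If $N_\eta=0$, then all $S_z(N)$ vanish by (2.1) and left exactness, so $N=0$. Otherwise the quotient $Q$ has $Q_\eta=0$. Then $H^{-\delta(z)}(Q_z)=0$ for all $z$ by (2.1) and right exactness, so $Q=0$.

For (b), the sheaf $\pi_*\mathbb F_p$ is generically lisse, and $\pi_*$ preserves the conditions (2.1). ∎

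**Definition 2.9.** A scheme $X$ is *good* if all the complexes $\mathrm{IC}(Z,L)$ are constructible.

This definition needs no dimension function on $X$, since each $Z$ has one. Goodness is Zariski local, and passes to closed subschemes and localizations. By Theorem 2.4, $X$ is good if $p$ is invertible on it.

**Proposition 2.10.** *Let $X$ be good, with a dimension function. Then the conclusions of Theorem A hold for $X$, and $\mu(K)<\infty$ for every $K\in D^b_c(X)\cap{}^pD^{\ge0}$.*

*Proof.* Let $\mathcal A$ consist of the bounded complexes whose perverse cohomology sheaves are finite extensions of objects $\mathrm{IC}(Z,L)$ with $L$ irreducible. By Lemma 2.8(a), $\mathcal A$ is triangulated and closed under truncations and perverse subquotients. Since $X$ is good, $\mathcal A\subseteq D^b_c(X)$.

Conversely, $D^b_c(X)$ is generated by the sheaves $j_!L$, with $j\colon U\to Z$ as in Definition 2.7 and $L$ irreducible. The cone of $j_!L[\delta(\eta)]\to\mathrm{IC}(Z,L)$ is constructible and supported on $Z\setminus U$. Noetherian induction gives $\mathcal A=D^b_c(X)$.

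The endomorphisms of a simple $\mathrm{IC}(Z,L)$ embed in those of $L$, so morphism groups are finite. An intermediate extension $j_{!*}P$ is a quotient of ${}^pH^0(j_!P)$, so it is constructible if $P$ is. Finally, $\mu(\mathrm{IC}(Z,L))=\dim L$, and $\mu$ is subadditive in extensions. ∎

## 3 Exactness properties

In Section 3.1 we prove a Lefschetz property for divisors, using perfectoid rings. The rest of the section is deduced from it. Section 3.2 contains the bound on subobjects, and Section 3.3 shows that intersection complexes commute with regular base change.

### 3.1 Restriction to a divisor

We use the following two results.

**Theorem 3.1.**

(a) ([HH92], [Bha20, Theorem 1.1]) *Let $(S,\mathfrak m)$ be an excellent local domain of dimension $d$ and residue characteristic $p$. Then the quasi-coherent local cohomology $H^i_{\mathfrak m}(S^+)$ vanishes for $i<d$.*

(b) ([ČS24, Theorem 2.2.7]) *Let $B$ be a $p$-henselian ring with bounded $p^\infty$-torsion which contains a $p$-th root of $p$, and whose $p$-adic completion is perfectoid. For $Z\subseteq\operatorname{Spec}(B/p)$ closed, we have $R\Gamma_Z(B,\mathbb F_p)\cong R\Gamma_Z(B^\flat,\mathbb F_p)$.*

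**Lemma 3.2.** *Let $S$ be as in Theorem 3.1(a) and strictly henselian, and let $0\ne g\in\mathfrak m$. Then $H^i_{\mathfrak m}(S^+/g,\mathbb F_p)=0$ for $i<d-1$.*

*Proof.* Put $B=\operatorname{colim}_eS^+/g^{1/p^e}$. This is the reduction of $S^+/g$, so it has the same étale cohomology and has bounded $p^\infty$-torsion. It is henselian and local. Its $p$-adic completion is a completed quotient of the perfectoid ring $\widehat{S^+}$ by a compatible system of $p$-power roots, and is therefore perfectoid [ČS24, §2.1].

Let $Z$ be the closed point. By Theorem 3.1(a), the quasi-coherent groups $H^i_Z(B)$ vanish for $i<d-1$. Hence $H^i_Z(B/^Lp)=0$ for $i<d-2$.

Choose compatible $p$-power roots of $p$, defining $p^\flat\in B^\flat$. Over $W(B^\flat)$, the Koszul complexes on $(p-[p^\flat],[p^\flat])$ and on $(p,[p^\flat])$ are isomorphic. Thus $B/^Lp\simeq B^\flat/^Lp^\flat$. It follows that $p^\flat$ is injective on $H^i_Z(B^\flat)$ for $i<d-1$. These groups are $p^\flat$-power torsion, so they vanish.

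The Artin–Schreier sequence gives $H^i_Z(B^\flat,\mathbb F_p)=0$ for $i<d-1$. We conclude by Theorem 3.1(b). ∎

**Proposition 3.3.** *Let $i\colon H\to X$ be a locally principal closed subscheme with open complement $j$. Then $i^*({}^pD^{\ge0})\subseteq{}^pD^{\ge-1}$, and $j_!$ is t-exact.*

*Proof.* The second claim follows from the first. Indeed, $j_!$ is right t-exact, and for $K\in{}^pD^{\ge0}$ we have the triangle $j_!K\to j_*K\to i_*i^*j_*K$.

For the first claim, we may assume that $X$ is strictly local with closed point $z\in H=V(g)$ and $\delta(z)=0$. We must show that $\Phi(K)=R\Gamma_z(i^*K)[-1]$ lies in $D^{\ge0}$ for all $K\in{}^pD^{\ge0}$.

If $p$ is invertible at $z$, this follows for constructible $K$ from Theorem 2.4. It follows for general $K$ from Lemma 2.3(c).

Otherwise we apply Lemma 2.6. Let $\overline{\{x\}}=\operatorname{Spec}S$ have dimension $d=\delta(x)$. Then
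$$\Phi(\pi_{x*}\mathbb F_p[d])=R\Gamma_{\mathfrak m}(S^+/g,\mathbb F_p)[d-1].$$
If $g\ne0$ in $S$, this lies in $D^{\ge0}$ by Lemma 3.2. If $g=0$ in $S$, it is zero for $d>0$ and equals $\mathbb F_p[-1]$ for $d=0$. ∎

### 3.2 The affine line

**Lemma 3.4.** *Let $X$ be strictly local with closed point $x$, residue field $k$ and $\delta(x)=0$. Let $i\colon W=\mathbb P^1_k\to\mathbb P^1_X$ be the closed fibre. For $M\in{}^pD^{\ge0}(\mathbb P^1_X)$, put $\mathcal F=\mathcal H^{-1}(i^!M)$.*

(a) *We have $i^!M\in D^{\ge-1}$, and $\mathcal F$ has no nonzero local section with finite support.*

(b) *For every section $\sigma\colon X\to\mathbb P^1_X$, there is an injection $\mathcal F_{\sigma(x)}\hookrightarrow H^{-1}_x(\sigma^*M)$.*

*Proof.* Part (a) follows from $i^!M\in{}^pD^{\ge0}(W)$ and Lemma 2.3(b).

For (b), let $u$ be the open complement of $W$. Apply $R\Gamma_x\sigma^*$ to the triangle $i_*i^!M\to M\to u_*u^*M$. The first term becomes $(i^!M)_{\sigma(x)}$. The image of $\sigma$ is a Cartier divisor and $u_*u^*M\in{}^pD^{\ge0}$. So the third term lies in $D^{\ge-1}$ by Proposition 3.3. Now take $H^{-1}$. ∎

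The next result is the bound on which the proof of Theorem A rests.

**Proposition 3.5.** *Let $f\colon\mathbb A^1_X\to X$ be the projection and $M\in{}^pD^{\ge0}(\mathbb A^1_X)$. Then $f_!M\in{}^pD^{\ge0}$. For every $x\in X$,*
$$\sum_y\dim S_y(M)\le\dim S_x(f_!M),$$
*where $y$ runs over the closed points of the fibre $f^{-1}(x)$.*

*Proof.* We may assume that $X$ is as in Lemma 3.4. The extension by zero $\overline M$ of $M$ to $\mathbb P^1_X$ lies in ${}^pD^{\ge0}$ by Proposition 3.3. Put $\mathcal N=i^!\overline M$ and $\mathcal F=\mathcal H^{-1}\mathcal N$. Then $R\Gamma_x(f_!M)=R\Gamma(W,\mathcal N)$.

Lemma 3.4(b), applied to the section at infinity, gives $\mathcal F_\infty=0$. Let $T\subset\mathbb A^1_k$ be a finite set of closed points. A section of $\mathcal F$ over $W\setminus T$ vanishes near $\infty$. It therefore has finite support, and is zero by Lemma 3.4(a). Thus $R\Gamma(W\setminus T,\mathcal N)\in D^{\ge0}$.

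For $T=\emptyset$ this proves the first claim. In general, it shows that the map
$$\bigoplus_{y\in T}S_y(M)=H^0_T(W,\mathcal N)\longrightarrow H^0(W,\mathcal N)=S_x(f_!M)$$
is injective. ∎

### 3.3 Regular base change

**Proposition 3.6.** *Let $f\colon Y\to X$ be smooth of relative dimension $n$, and let $K\in{}^pD^{\ge0}(X)$. Then $f^*K[n]\in{}^pD^{\ge0}$. Moreover, $S_y(f^*K[n])=0$ unless $y$ is a generic point of its fibre and $S_{f(y)}(K)\ne0$.*

*Proof.* The statement is étale local and stable under composition. So we may take $Y=\mathbb A^1_X$. Put $M=f^*K[1]$, and assume for the moment that $M\in{}^pD^{\ge0}$.

The affine line over an algebraically closed field of characteristic $p$ has no compactly supported $\mathbb F_p$-cohomology. By proper base change, $f_!\mathbb F_p=u_!\mathbb F_p(-1)[-2]$, where $u\colon X[1/p]\to X$. Hence $f_!M=u_!(u^*K(-1))[-1]$, and this lies in ${}^pD^{\ge1}$ by Proposition 3.3. Proposition 3.5 now gives $S_y(M)=0$ for every $y$ which is closed in its fibre.

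Next let $\xi$ be the generic point of the fibre over $x$, and suppose that $S_x(K)=0$. Localize strictly at $x$, and let $\mathcal F$ be as in the previous proof. Then $S_\xi(M)=\mathcal F_\xi$. Every point of $\mathbb A^1(k)$ lifts to a section $\sigma$, and $\sigma^*M=K[1]$. By Lemma 3.4(b), $\mathcal F$ has zero stalk at all these points. They are dense, so every section of $\mathcal F$ over a connected étale $\mathbb A^1_k$-scheme vanishes generically. Thus $S_\xi(M)=0$.

It remains to remove the assumption on $M$. Choose $m\ge0$ minimal with $M[-m]\in{}^pD^{\ge0}$. If $m>0$, apply the above to $K[-m]\in{}^pD^{\ge1}$. We find that all $S_y(M[-m])$ vanish, which contradicts minimality. ∎

**Proposition 3.7.** *Let $\rho\colon X'\to X$ be a regular morphism of normal integral schemes. Give both the dimension function $-\dim\mathcal O$. Then $\rho^*\mathrm{IC}(X,L)=\mathrm{IC}(X',\rho^*L)$.*

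*Proof.* Put $K=\mathrm{IC}(X,L)$. We verify (2.1) for $\rho^*K$ at a non-generic point $x'$. Let $x=\rho(x')$, and let $c$ be the dimension of the local ring of the fibre at $x'$. By flatness, $\delta(x')=\delta(x)-c$. Either $c>0$, or $x$ is non-generic and so $S_x(K)=0$. The condition on stalks follows immediately.

Let $R=\mathcal O_{X,x}$, with maximal ideal $\mathfrak m$, and let $R'$ be the strict henselization at $x'$. Choose $f_1,\dots,f_c\in R'$ lifting a regular system of parameters of $R'/\mathfrak mR'$. By Popescu's theorem [Stacks, 07GC], $R'$ is a filtered colimit of smooth $R$-algebras $R_\alpha$. We may assume that the $f_i$ come from each $R_\alpha$.

Let $y_\alpha\in\operatorname{Spec}R_\alpha$ be the image of $x'$, and put $W_\alpha=V(\mathfrak m,f_1,\dots,f_c)$. The $f_i$ are linearly independent in the cotangent space of the closed fibre at $y_\alpha$, since this holds in $R'/\mathfrak mR'$. So near $y_\alpha$, the subscheme $W_\alpha$ is regular of codimension $c$ in that fibre.

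Let $w\in W_\alpha$ be a point near $y_\alpha$, of codimension $e\ge c$ in the fibre. Proposition 3.6 shows that $H^i_w(K|_{R_\alpha})=0$ for $i<e-\delta(x)$. It also gives vanishing for $i=e-\delta(x)$, because $e>0$ or $S_x(K)=0$. In particular, these groups vanish for $i\le-\delta(x')$.

By Lemma 2.3(b), the cohomology of the strict henselization at $y_\alpha$ with supports in $W_\alpha$ vanishes in these degrees. Its colimit over $\alpha$ is $R\Gamma_{x'}(\rho^*K)$. ∎

## 4 Finite length over a base

In Section 4.1 we give two criteria for the constructibility of an intersection complex. In Section 4.2 we combine the second one with Proposition 3.5.

### 4.1 Dévissage

**Lemma 4.1.** *Let $X$ be affine and integral, and suppose that all its proper closed subschemes are good. Let $\pi\colon Y\to X$ be a finite surjection with $Y$ integral and $\mathrm{IC}_Y$ constructible. If $L$ embeds into $L'=(\pi_*\mathbb F_p)^{\oplus r}$ at the generic point, then $\mathrm{IC}(X,L)$ is constructible.*

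*Proof.* Normalize $\delta$ to vanish at the generic point. Choose a regular dense open $j\colon X[1/g]\to X$ on which $L\subseteq L'$ is an inclusion of lisse sheaves. By Proposition 3.3, $j_!L\to j_!L'$ is a monomorphism of perverse sheaves.

Let $N$ and $N'$ be the kernels of the surjections $j_!L\to\mathrm{IC}(X,L)$ and $j_!L'\to\mathrm{IC}(X,L')$. They are supported on $V(g)$. Since $\mathrm{IC}(X,L')$ has no nonzero subobject supported there, $N\subseteq N'$.

By Lemma 2.8(b), $\mathrm{IC}(X,L')$ is constructible, and hence so is $N'$. As $V(g)$ is good, Proposition 2.10 shows that $N$ is constructible. Therefore $\mathrm{IC}(X,L)$ is constructible. ∎

**Lemma 4.2.** *Let $X$ be affine, with a dimension function. If $\mu(K)<\infty$ for all $K\in D^b_c(X)\cap{}^pD^{\ge0}$, then $X$ is good.*

*Proof.* The hypothesis passes to closed subschemes. By noetherian induction, we may assume that $X$ is integral, that its proper closed subschemes are good, and that $\delta(\eta)=0$ at the generic point $\eta$. Fix $L$.

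Consider the constructible perverse sheaves $K$ which equal $L$ on a dense open subset and satisfy $H^{-\delta(z)}(K_z)=0$ for all $z\ne\eta$. The sheaf $j_!L$ from the previous proof is one. For such a $K$, let $T(K)$ be the closure of the finite set of points $z\ne\eta$ with $S_z(K)\ne0$. Choose $K$ with $T=T(K)$ minimal. If $T$ is empty, then $K=\mathrm{IC}(X,L)$ by (2.1), and we are done.

Otherwise, let $\zeta$ be a generic point of $T$ and let $i\colon T\to X$ be the inclusion. The subobject $N=i_*{}^pH^0(i^!K)$ of $K$ satisfies $S_\zeta(K/N)=0$. Its stalk at $\zeta$ is a shift of the finite group $S_\zeta(K)$.

The scheme $T$ is good. By Lemma 2.3(c) and Proposition 2.10, $N$ is a filtered colimit of constructible perverse sheaves on $T$. One of them surjects onto $N$ at $\zeta$, and its image $N_1\subseteq N$ is constructible.

The quotient $K/N_1$ is again of the kind considered. It agrees with $K$ outside $T$, and with $K/N$ on $\operatorname{Spec}\mathcal O_{X,\zeta}$. Thus $T(K/N_1)$ is the closure of a finite subset of $T\setminus\{\zeta\}$, and is strictly smaller than $T$. This is a contradiction. ∎

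### 4.2 Schemes of finite type

**Theorem 4.3.** *Let $\mathcal D$ be a class of good rings which is closed under quotients and under $A\mapsto A(t)$. Then every scheme of finite type over a ring in $\mathcal D$ is good.*

*Proof.* It suffices to show that $\mathbb A^n_A$ is good for every domain $A\in\mathcal D$. We use induction on $n$, the case $n=0$ being the hypothesis.

Let $f\colon\mathbb A^n_A\to Y=\mathbb A^{n-1}_A$ forget the last coordinate $t$, and let $M\in D^b_c(\mathbb A^n_A)\cap{}^pD^{\ge0}$. By Lemma 4.2, it suffices to show that $\mu(M)<\infty$.

By Proposition 3.5, the points which are closed in their fibre contribute at most $\mu(f_!M)$. The complex $f_!M$ is constructible, since the finiteness theorem for $f_!$ holds for all torsion coefficients. As $Y$ is good, $\mu(f_!M)$ is finite by Proposition 2.10.

At every other point, $t$ is transcendental over the corresponding residue field of $A$. So these points lie in the localization $\mathbb A^{n-1}_{A(t)}$ of $\mathbb A^n_A$. This scheme is good by induction, and hence their contribution is finite as well. ∎

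## 5 Finite length on admissible schemes

In Section 5.1 we set up an induction on the dimension and treat sheaves on power series rings. We handle local rings in Section 5.2, and rings which are $F$-finite modulo $p$ in Section 5.3.

### 5.1 Algebraization

We need the following results from commutative algebra.

**Theorem 5.1.**

(a) (Gabber; see [KS21]) *Adic completions of excellent rings are excellent. A regular noetherian ring which is complete along an ideal with excellent quotient is excellent.*

(b) (Elkik [Elk73]; see [GR03, 5.4.53]) *Let $H$ be a noetherian ring which is henselian along $w$, with $w$-adic completion $\widehat H$. Then $H[1/w]$ and $\widehat H[1/w]$ have equivalent categories of finite étale algebras.*

(c) (Gabber [ILO14, IV.4.3.1]) *Let $R$ be a complete normal local domain of mixed characteristic and dimension $d\ge2$. It has a finite normal extension domain which is finite over $V[[t_1,\dots,t_{d-1}]]$, for a complete discrete valuation ring $V$, and étale over the generic point of the special fibre.*

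(d) (Epp; see [Stacks, 09F9]) *Let $\mathcal O\subseteq\mathcal O_1$ be discrete valuation rings with $\mathcal O_1$ dominating $\mathcal O$, where $\mathcal O$ is complete with perfect residue field $k_0$ of characteristic $p$. Suppose that the largest perfect subfield of the residue field of $\mathcal O_1$ is algebraic over $k_0$. Then for every sufficiently large finite extension $\mathcal O'$ of $\mathcal O$, the normalization of $\mathcal O_1\otimes_{\mathcal O}\mathcal O'$ has ramification index one over $\mathcal O'$ at each maximal ideal.*

(e) ([GO08, 5.3.3]) *Let $k_0$ be the largest perfect subfield of a field $k$ of characteristic $p$. The largest perfect subfield of a finite extension of $\operatorname{Frac}k[[t_1,\dots,t_n]]$ is algebraic over $k_0$.*

**Setting 5.2.** Let $\mathcal C$ be either the class of semi-local excellent rings, or the class of excellent rings of finite dimension which are $F$-finite modulo $p$. Fix $d$, and assume that all rings in $\mathcal C$ of dimension less than $d$ are good.

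These rings are closed under quotients and under $A\mapsto A(t)$, since $\dim A(t)=\dim A$. By Theorem 4.3, all schemes of finite type over them are good.

We want to show that the rings in $\mathcal C$ of dimension $d$ are good. It suffices to show that $\mathrm{IC}_R$ is constructible for every normal domain $R\in\mathcal C$ of dimension $d$. Indeed, for a given $L$ on a domain, apply Lemma 4.1 to the normalization in a finite Galois extension which trivializes $L$.

**Proposition 5.3.** *Let $V\in\mathcal C$ be a regular domain which is complete along an element $\varpi$, possibly zero. Suppose that $B=V/\varpi$ is a regular domain, and a field in the semi-local case. Let $P=V[[t_1,\dots,t_n]]$ have dimension at most $d$, with $n\ge1$. Let $L$ be a lisse sheaf on $P[1/g]$, where $g\notin\varpi P$.*

*Then there is $b\in V\setminus\varpi V$ such that $\mathrm{IC}(P_b,L)$ is constructible, where $P_b=V[1/b]^\wedge_\varpi[[t_1,\dots,t_n]]$.*

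*Proof.* After a substitution $t_i\mapsto t_i+t_n^{a_i}$ for $i<n$, the image of $g$ in $B[[t_n]]$ is nonzero [Bou, VII, §3, no. 7]. Multiplying $g$ by $t_n$, we may assume that this image has positive order $N$. Let $b$ lift its lowest coefficient, and replace $P$ by $P_b$.

Write $P=A[[t]]$ with $t=t_n$. The ring $A$ is complete along $J=(\varpi,t_1,\dots,t_{n-1})$. It lies in $\mathcal C$ by Theorem 5.1(a), and it has dimension less than $d$.

Modulo $J$, the element $g$ is a unit times $t^N$. By Weierstrass division over the $J$-adically complete ring $A$, it is a unit times a monic polynomial $w\in A[t]$ with $w\equiv t^N\pmod J$. Moreover, $A[t]/w^r=P/w^r$ for all $r$. So $P$ is the $w$-adic completion of $A[t]$.

Apply Theorem 5.1(b) to the henselization of $A[t]$ along $w$. We find an étale $A[t]$-algebra $C$ with $w$-adic completion $P$, and a lisse sheaf $L_0$ on $C[1/w]$ which pulls back to $L$. We may assume that $C$ is a domain.

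The ring $C$ is of finite type over $A$, so it is good. Thus $\mathrm{IC}(C,L_0)$ is constructible. The map $C\to P$ is regular because $C$ is excellent. We conclude by Proposition 3.7. ∎

### 5.2 Local rings

**Proposition 5.4.** *In Setting 5.2, let $R$ be a semi-local normal domain of dimension $d$. Then $\mathrm{IC}_R$ is constructible, where $\mathcal C$ is the semi-local class.*

*Proof.* By Proposition 3.7 and Lemma 2.3(d), we may replace $R$ by its completions at the finitely many maximal ideals. If $d\le1$, then $R$ is regular and $\mathrm{IC}_R$ is a shifted constant sheaf. If $p$ is invertible in $R$, we use Theorem 2.4. So assume that $d\ge2$ and that the residue characteristic is $p$.

If $pR=0$, Cohen's theorem gives a finite surjection $\pi\colon\operatorname{Spec}R\to\operatorname{Spec}P$ with $P=k[[t_1,\dots,t_d]]$. The sheaf $\pi_*\mathbb F_p$ is lisse on $P[1/g]$ for some $g\ne0$.

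If $pR\ne0$, Lemma 4.1 allows us to replace $R$ by the extension in Theorem 5.1(c). We obtain a finite surjection $\pi$ onto the spectrum of $P=V[[t_1,\dots,t_{d-1}]]$. It is étale over $P[1/g]$ for some $g$ not divisible by the uniformizer of $V$.

In both cases, Proposition 5.3 applies and $b$ is a unit. Hence $\pi_*\mathrm{IC}_R=\mathrm{IC}(P,\pi_*\mathbb F_p)$ is constructible. So is $\mathrm{IC}_R$, by Lemma 2.3(d). ∎

### 5.3 Rings which are $F$-finite modulo $p$

Now let $\mathcal C$ be the second class in Setting 5.2. Let $R\in\mathcal C$ be a normal domain of dimension at most $d$, and let $I\subset R$ be a prime ideal.

**Definition 5.5.** For $h\notin I$, let $R\{h\}$ be the $I$-adic completion of $R[1/h]$. We call $(R,I)$ *settled* if $\mathrm{IC}_{R\{h\}}$ is constructible for some $h$.

The map $R\to R\{h\}$ is regular, and $R\{h\}$ is complete along a prime ideal. Hence $R\{h\}$ is a normal domain in $\mathcal C$ of dimension at most $d$. It depends only on the open subset $D(h)\cap V(I)$ of $V(I)$. By Proposition 3.7, constructibility of $\mathrm{IC}_{R\{h\}}$ is preserved when this open subset shrinks. In particular, $(R,I)$ is settled if and only if $(R\{h\},IR\{h\})$ is.

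**Lemma 5.6.**

(a) *If $(R,I)$ is settled for all $I$, then $\mathrm{IC}_R$ is constructible.*

(b) *Let $R\subseteq R'$ be a finite extension of normal domains, and let $I'$ lie over $I$. If $(R',I')$ is settled, then so is $(R,I)$.*

*Proof.* For (a), Proposition 3.7 shows that $\mathrm{IC}_R$ is constructible on a dense open subset of each $V(I)$. Apply Lemma 2.3(d).

For (b), all minimal primes of $IR'$ lie over $I$, by going down. So we can choose $h\in R\setminus I$ such that the components of $V(IR')$ are disjoint over $D(h)$, and such that $\mathrm{IC}_{R'\{h\}}$ is constructible. Then $R'\{h\}$ is a direct factor of $R'\otimes_RR\{h\}$. It is therefore finite and torsion-free over $R\{h\}$. Apply Lemma 4.1. ∎

**Construction 5.7.** Suppose that $p\in I$ and $\operatorname{ht}I\ge2$. After replacing $R$ by some $R\{h\}$, we may assume the following.

- $R$ is $I$-adically complete.
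- $B=R/I$ is regular and has a finite $p$-basis $b_1,\dots,b_m$.
- $I=\sqrt{(p,t_1,\dots,t_n)}$, where $n=\operatorname{ht}I$ if $pR=0$, and $n=\operatorname{ht}I-1$ otherwise.

If $pR=0$, put $\mathcal O=\mathbb F_p$ and $\varpi=0$. Otherwise, suppose we are given a complete discrete valuation ring $\mathcal O\subseteq R$ of mixed characteristic, with perfect residue field and uniformizer $\varpi$.

The map $(\mathcal O/\varpi)[X_1,\dots,X_m]\to B$ given by the $b_i$ is relatively perfect, so its cotangent complex vanishes. It therefore lifts uniquely to an $\mathcal O[X_1,\dots,X_m]$-algebra $V$ which is $\varpi$-complete and $\mathcal O$-flat. For the same reason, any lifts $x_i\in R$ of the $b_i$ determine a map $V\to R$. The ring $V$ is a regular domain, and it lies in $\mathcal C$ by Theorem 5.1(a). We obtain a map
$$P=V[[t_1,\dots,t_n]]\longrightarrow R.$$

This map is finite, since $R$ is complete and $R/(\varpi,t_1,\dots,t_n)$ is finite over $B$. It is injective, since $I$ is the only prime over $(\varpi,t_1,\dots,t_n)$ and the two have the same height.

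**Proposition 5.8.** *Every pair $(R,I)$ is settled.*

*Proof.* If $p\notin I$, use Theorem 2.4. If $\operatorname{ht}I\le1$, some $R\{h\}$ is regular. So we may assume that we are in the situation of Construction 5.7.

It suffices to arrange that the pushforward of $\mathbb F_p$ from $R$ to $P$ is lisse on $P[1/g]$, for some $g\notin\varpi P$. Indeed, let $b$ be given by Proposition 5.3. Then $R\{b\}=R\otimes_PP_b$, and $\mathrm{IC}_{R\{b\}}$ is constructible by Lemmas 2.8(b) and 2.3(d). If $pR=0$, such a $g$ exists. Assume from now on that $pR\ne0$.

*Step 1: making the special fibre reduced.* Let $k_0$ be the largest perfect subfield of $\operatorname{Frac}B$. Its nonzero elements have valuation zero at all primes of height one, so $k_0\subseteq B$. This inclusion lifts to $\mathcal O=W(k_0)\to R$.

Let $\mathfrak q$ be a minimal prime of $pR$. By Construction 5.7, $k(\mathfrak q)$ is finite over $\operatorname{Frac}B[[t_1,\dots,t_n]]$. By Theorem 5.1(e), we may apply Theorem 5.1(d) to each of the finitely many extensions $\mathcal O\subseteq R_{\mathfrak q}$.

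We obtain a finite extension $\mathcal O'$, with uniformizer $\varpi'$, with the following property. The normalization $R'$ of $R$ in a compositum of the fraction fields of $R$ and $\mathcal O'$ has $R'/\varpi'$ reduced. By Lemma 5.6(b), we may replace $(R,I,\mathcal O)$ by $(R',I',\mathcal O')$ for a prime $I'$ over $I$.

We then pass to some $R\{h\}$ to restore the conditions of Construction 5.7. This is a regular base change, so $R/\varpi$ stays reduced.

*Step 2: choosing separating coordinates.* Write $y_1,\dots,y_{m+n}$ for $x_1,\dots,x_m,t_1,\dots,t_n$. For each minimal prime $\mathfrak q$ of $\varpi R$, the field $k(\mathfrak q)$ is finite over $\operatorname{Frac}B[[t_1,\dots,t_n]]$. The latter has a $p$-basis with $m+n$ elements. Hence $\Omega_{k(\mathfrak q)/\mathbb F_p}$ has dimension $m+n$.

Choose $w_1,\dots,w_{m+n}\in R$ whose differentials form a basis for all $\mathfrak q$ at once. To do so, choose such elements in the total ring of fractions $\prod_{\mathfrak q}k(\mathfrak q)$ of $R/\varpi$, and clear denominators by a $p$-th power. For $N\ge1$, put
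$$y_i'=y_i+t_1^{pN}w_i,\qquad\text{so that}\qquad dy_i'=dy_i+t_1^{pN}dw_i .$$

The determinant of the $dy_i'$ in the basis $(dw_i)$ is a fixed monic polynomial over $k(\mathfrak q)$, evaluated at $t_1^{pN}$. The element $t_1$ is transcendental over $\mathbb F_p$ in $k(\mathfrak q)$. So for large $N$, the $dy_i'$ form a basis for every $\mathfrak q$.

The new $x_i$ still lift the $b_i$. By Nakayama's lemma, the new $t_j$ generate the same ideal as the old ones. Apply Construction 5.7 to these elements.

Each extension $P_{(\varpi)}\to R_{\mathfrak q}$ now has ramification index one, by Step 1. Its residue field extension is separable, because the relative differentials vanish. Thus $R$ is étale over the generic point of $V(\varpi)\subset\operatorname{Spec}P$. It is therefore finite étale over $P[1/g]$ for some $g\notin\varpi P$. ∎

We collect the results of this section.

**Theorem 5.9.** *Every admissible scheme is good. In particular, Theorem A holds.*

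*Proof.* For the first class in Setting 5.2, the induction step is Proposition 5.4. For the second, it is Proposition 5.8 together with Lemma 5.6(a). Hence all rings in both classes are good. By Theorem 4.3, so are all schemes of finite type over them. Goodness is Zariski local, so every admissible scheme is good. Now apply Proposition 2.10. ∎

## 6 Applications

We first prove the finiteness theorem for open direct images. We then deduce Proposition C and pass to general finite coefficients.

**Theorem 6.1.** *Let $X$ be admissible, $j\colon U\to X$ an open immersion, and $K\in D^b_c(U)$. Let $Z_p$ be the set of points of characteristic $p$ in $Z=X\setminus U$. Suppose that*
$$\operatorname{depth}_yK+\delta(y)-\delta(x)>n$$
*for all $y\in U$ and all $x\in\overline{\{y\}}\cap Z_p$. Then $R^ij_*K$ is constructible for $i\le n$.*

*Proof.* Put $e(y)=\max\{\delta(x):x\in\overline{\{y\}}\cap Z_p\}$, with $e(y)=-\infty$ if this set is empty. The function $e$ does not decrease under generization. The hypothesis therefore shows that $K$ lies in ${}^pD^{\ge n+e(y)+1}$ on $\operatorname{Spec}\mathcal O_{U,y}$, whenever $e(y)$ is finite. Hence:

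$(\ast)$ If a simple constituent of ${}^pH^mK$ has support with generic point $y$, then $m>n+e(y)$.

We show by noetherian induction on $X$ that $(\ast)$ implies the conclusion. The conclusion is stable under extensions. By Theorem A, we may therefore assume that $X$ is integral with generic point $y\in U$, and that $K=j^*Q[-m]$ with $Q=\mathrm{IC}(X,L)$ and $m>n+e(y)$.

Let $\iota\colon Z\to X$ be the inclusion. There is a triangle
$$Q[-m]\to j_*K\to\iota_*C,\qquad C=\iota^!Q[1-m]\in{}^pD^{\ge m}(Z).$$
Since $Q$ is constructible, it suffices to show that $\mathcal H^i(C)$ is constructible for $i\le n$.

Let $s\colon Z_p\to Z$ be the closed immersion and $v$ its open complement. We have $\delta\le e(y)$ on $Z_p$. So Lemma 2.3(b) gives $s^!C\in D^{\ge n+1}$. Thus $\mathcal H^i(C)$ embeds into $R^iv_*(v^*C)$ for $i\le n$.

The complex $v^*C$ is bounded and constructible, by Theorem 2.4. It lies in ${}^pD^{\ge m}$, and $e\le e(y)$ on its support. So it satisfies $(\ast)$ for the open immersion $v$. We conclude by the induction hypothesis for $Z$. ∎

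**Corollary 6.2.** *Let $X$ be integral and admissible, and let $U\subseteq X$ be an open subscheme whose local rings are complete intersections. Suppose that $\dim\mathcal O_{X,x}\ge c$ for all $x\notin U$ of characteristic $p$. Then $R^ij_*L$ is constructible for all lisse $L$ on $U$ and all $i<c$.*

*In particular, let $U$ be the punctured spectrum of a strictly henselian excellent local domain of dimension $d$. If $U$ is regular, then $H^i(U,L)$ is finite for $i<d$.*

*Proof.* By Theorem 2.5, $\operatorname{depth}_yL\ge\dim\mathcal O_{X,y}$. The left side of the inequality in Theorem 6.1 is therefore at least $\dim\mathcal O_{X,x}\ge c$. ∎

**Remark 6.3.** The bound is sharp. For the complement of the origin in $\mathbb A^c$ over $\overline{\mathbb F}_p$, the stalk of $R^cj_*\mathbb F_p$ at the origin is the cokernel of $F-1$ on $H^c_{\mathfrak m}(\mathcal O)$. The monomials with some exponent prime to $p$ remain linearly independent in it, so it is infinite. For $\operatorname{Spec}\mathbb Q_p\to\operatorname{Spec}\mathbb Z_p$, the stalk of $R^1j_*\mathbb F_p$ is the infinite group $H^1(\mathbb Q_p^{\mathrm{nr}},\mathbb F_p)$.

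**Corollary 6.4.** *Let $X$ be integral and admissible, with $\delta(x)=-\dim\mathcal O_{X,x}$. There is a finite surjection $\pi\colon Y\to X$, with $Y$ integral, such that $\mathbb F_p\to\pi_*\mathbb F_p$ factors through $\mathrm{IC}_X$. In particular, Proposition C holds.*

*Proof.* By (2.1), the generic isomorphism extends uniquely to a map $\mathbb F_p\to\mathrm{IC}_X$. Let $\eta$ be the generic point. Since $\pi_{\eta*}\mathbb F_p$ is the direct image from a geometric generic point, adjunction gives a map $\mathrm{IC}_X\to\pi_{\eta*}\mathbb F_p$. The composite of the two is the canonical map.

Now $\pi_{\eta*}\mathbb F_p=\operatorname{colim}\pi_*\mathbb F_p$, where $\pi$ runs over the finite covers inside $X^+$. Both $\mathbb F_p$ and $\mathrm{IC}_X$ are bounded and constructible, so morphisms out of them commute with this colimit. The factorization therefore exists at a finite level. Proposition C follows from the second condition in (2.1). ∎

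**Corollary 6.5.** *Let $\Lambda$ be a finite ring, and let $X$ be of finite type over $\mathbb Z$ or over an excellent local ring. Then the perverse t-structure restricts to $D^b_c(X,\Lambda)$. Constructible perverse sheaves of $\Lambda$-modules have finite length, and all their perverse subquotients are constructible.*

*Proof.* The scheme $X$ has a dimension function, and it is admissible for every prime $\ell$. The functor which forgets the $\Lambda$-module structure is t-exact and conservative, and it detects constructibility. So it suffices to consider the underlying complexes of abelian sheaves.

Each of these is a finite extension of shifts of constructible $\mathbb F_\ell$-sheaves, for primes $\ell$ dividing $|\Lambda|$. By Theorem A, it is a finite extension of shifts of constructible complexes $\mathrm{IC}(Z,L)$ with $L$ irreducible. The proof of Lemma 2.8(a) shows that these remain simple among perverse sheaves of abelian groups. All the claims follow as in Proposition 2.10. ∎

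## References

[Bau23] J. Baudin, *Duality between Cartier crystals and perverse $\mathbb F_p$-sheaves, and application to generic vanishing*, arXiv:2306.05378.

[BB11] M. Blickle, G. Böckle, *Cartier modules: finiteness results*, J. reine angew. Math. 661 (2011).

[BBD82] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BBLSZ23] B. Bhatt, M. Blickle, G. Lyubeznik, A. K. Singh, W. Zhang, *Applications of perverse sheaves in commutative algebra*, arXiv:2308.03155.

[Bha20] B. Bhatt, *Cohen–Macaulayness of absolute integral closures*, arXiv:2008.08070.

[BL19] B. Bhatt, J. Lurie, *A Riemann–Hilbert correspondence in positive characteristic*, Cambridge J. Math. 7 (2019).

[BMP+24] B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, J. Witaszek, *Test ideals in mixed characteristic: a unified theory up to perturbation*, arXiv:2401.00615.

[Bou] N. Bourbaki, *Commutative Algebra*, Chapters 1–7.

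[BR26] J. Baudin, K. Rülling, *Cartier crystals and dual-constructible $p$-torsion complexes*, arXiv:2609.20287.

[Cas22] R. Cass, *Perverse $\mathbb F_p$-sheaves on the affine Grassmannian*, J. reine angew. Math. 785 (2022).

[ČS24] K. Česnavičius, P. Scholze, *Purity for flat cohomology*, Ann. of Math. 199 (2024); arXiv:1912.10932.

[Del77] P. Deligne, *Théorèmes de finitude en cohomologie $\ell$-adique*, in SGA 4½, Lecture Notes in Math. 569 (1977).

[EK04] M. Emerton, M. Kisin, *The Riemann–Hilbert correspondence for unit $F$-crystals*, Astérisque 293 (2004).

[Elk73] R. Elkik, *Solutions d'équations à coefficients dans un anneau hensélien*, Ann. Sci. École Norm. Sup. 6 (1973).

[Gab04] O. Gabber, *Notes on some t-structures*, in Geometric Aspects of Dwork Theory, de Gruyter (2004).

[GO08] O. Gabber, F. Orgogozo, *Sur la $p$-dimension des corps*, Invent. Math. 174 (2008); arXiv:0706.0671.

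[GR03] O. Gabber, L. Ramero, *Almost Ring Theory*, Lecture Notes in Math. 1800 (2003).

[HH92] M. Hochster, C. Huneke, *Infinite integral extensions and big Cohen–Macaulay algebras*, Ann. of Math. 135 (1992).

[ILO14] L. Illusie, Y. Laszlo, F. Orgogozo (eds.), *Travaux de Gabber sur l'uniformisation locale et la cohomologie étale des schémas quasi-excellents*, Astérisque 363–364 (2014).

[KS21] K. Kurano, K. Shimomoto, *Ideal-adic completion of quasi-excellent rings (after Gabber)*, Kyoto J. Math. 61 (2021); arXiv:1609.09246.

[MW26] K. Mattis, T. Weiß, *The $6\frac12$-functor formalism of Cartier modules*, arXiv preprint, October 2026.

[Pen26] D. Pentland, *A prismatic Riemann–Hilbert correspondence*, arXiv:2610.20466.

[SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*.

[Stacks] *The Stacks Project*.
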